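\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Infinite dimensional cohomology of abstract\\
Cauchy-Riemann complexes by uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkschulte and Hill showed that a single nondegenerate Levi form on a
compact abstract $CR$ manifold forces certain global cohomology groups to be
infinite dimensional. We give a short, self-contained proof, which works at one
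point and treats all bidegrees and all $CR$ codimensions together.
\end{abstract}

\section{Introduction}

An abstract $CR$ manifold need not have any nonconstant $CR$ functions, even
locally, so it is not easy to exhibit cohomology classes on it. Brinkschulte and
Hill \cite{BH} found a condition at one point which nevertheless guarantees
infinitely many independent classes. The purpose of this note is to simplify the
proof of their theorem.

Let $M$ be an abstract $CR$ manifold of type $(n,k)$, with $n,k\geq 1$. Thus $M$
is a smooth second countable manifold of dimension $2n+k$, without boundary. It
carries a subbundle $HM\subset TM$ of rank $2n$ with a complex structure $J$,
and the sections of $T^{0,1}M=\{X+iJX\mid X\in HM\}$ are closed under Lie
brackets. We write $H^oM\subset T^*M$ for the annihilator of $HM$. The
\emph{Levi form} of $\xi\in H^o_{p_0}M$ is the Hermitian form
\[
\mathcal L_{p_0}(\xi,X)=\xi([JX,X])=\frac1{2i}\,\xi([L,\ol L]),
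\qquad L=X+iJX,
\]
where $X\in H_{p_0}M$ has been extended to a section of $HM$. We also regard it
as a form in the variable $L\in T^{0,1}_{p_0}M$.

The complex $1$-forms that vanish on $T^{0,1}M$ generate an ideal $\mathcal J$
of differential forms, and $d\mathcal J\subset\mathcal J$. The Fr\'echet space
$\Ci_{p,q}(M)$ of smooth $(p,q)$-forms is the part of degree $p+q$ of
$\mathcal J^p/\mathcal J^{p+1}$. It is zero for $q<0$ and for $q>n$. The exterior
derivative induces $\opa_M:\Ci_{p,q}(M)\to\Ci_{p,q+1}(M)$, with kernel
$\mathcal Z^{p,q}(M)$ and cohomology $H^{p,q}(M)$; see \cite[\S3]{HN}. Wedge
products and the Leibniz rule pass to the quotients. The $(n+k,n)$-forms are the
ordinary forms of top degree, and $\opa_M=d$ in bidegree $(n+k,n-1)$, so Stokes'
formula applies to $\opa_M$.

The theorem to be proved is \cite[Theorem 1.1]{BH}.

\begin{theorem}\label{first}
Let $M$ be a compact orientable abstract $CR$ manifold of type $(n,k)$, and let
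$0\leq p\leq n+k$. Suppose that $\mathcal L_{p_0}(\xi,\cdot)$ is nondegenerate,
with exactly $q$ negative eigenvalues, for some $p_0\in M$ and some
$\xi\in H^o_{p_0}M$. Then at least one of $H^{p,q}(M)$, $H^{p,q+1}(M)$ has
infinite dimension, and so does at least one of $H^{p,n-q}(M)$,
$H^{p,n-q+1}(M)$.
\end{theorem}

The proof occupies section 2. As in \cite{BH}, we use two sequences
$f_\lambda,g_\lambda$ of peak forms, modelled on those of Andreotti, Fredricks
and Nacinovich \cite{AFN}, and we correct $f_\lambda$ to a closed form. From
there, \cite{BH} assumes $\dim H^{p,q}(M)=\ell$, repeats the construction at
$\ell+1$ points, and carries a linear combination depending on $\lambda$ through
two nested a priori estimates. We use instead that $g_\lambda$ oscillates. For
every smooth form $h$, the numbers $\int h\wedge g_\lambda$ therefore decrease
rapidly. Finitely many cohomology classes obey a common rate of decrease,
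whereas by the Banach-Steinhaus theorem the closed forms as a whole obey none.

The same proof gives the later extension by Brinkschulte, Hill and Nacinovich
\cite[Theorem 1]{BHN}, which they also proved by the argument with $\ell+1$
points.

\begin{theorem}\label{second}
Keep the hypotheses of Theorem \ref{first}, except that $M$ need not be compact
or orientable. If $j\in\{q,n-q\}$ and $H^{p,j+1}(M)$ is Hausdorff, then
$H^{p,j}(M)$ has infinite dimension.
\end{theorem}

The use of peak functions to disprove solvability goes back to H\"ormander
\cite{H1}, and was extended to general systems by Nacinovich \cite{N}. For
embedded $CR$ manifolds, see \cite{AH}, \cite{AFN} and \cite{HN}.

\section{Proofs of the theorems}

For $z\in\C^n$ put $z'=(z_1,\ldots,z_q)$ and $z''=(z_{q+1},\ldots,z_n)$. The peak
forms are easiest to see on the hyperquadric $\im w=|z''|^2-|z'|^2$ in
$\C^{n+1}$. There $e^{i\lambda w}$ decays in $z''$ and grows in $z'$. The form
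\[
e^{\lambda(iw-2|z'|^2-w^2)}\,d\ol z_1\wedge\ldots\wedge d\ol z_q
\]
decays in all directions near $0$. It is still closed, because it already
contains the differentials of $\ol z_1,\ldots,\ol z_q$. Replacing $w$ by $-w$
and $z'$ by $z''$ gives a form of complementary degree. We begin by writing down
such forms directly on $M$.

Throughout, $\lambda$ runs through the positive integers. A sequence is
\emph{rapidly decreasing} if it is $O(\lambda^{-N})$ for every $N$. A smooth
function or form is \emph{flat} if it vanishes to infinite order at $p_0$.
Integrals are taken over one coordinate neighborhood $U$ of $p_0$, oriented by
its coordinates.

\begin{lemma}\label{peak}
Let $M$ be any abstract $CR$ manifold of type $(n,k)$, and let $p_0,\xi,p,q$ be
as in Theorem \ref{first}. There are forms $f_\lambda\in\Ci_{p,q}(M)$ and
$g_\lambda\in\Ci_{n+k-p,n-q}(M)$, supported in a fixed compact subset of a
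coordinate neighborhood $U$ of $p_0$, such that:
\begin{itemize}
\item[(a)] each $\mathcal C^m$ norm of $f_\lambda$ grows at most polynomially,
and $g_\lambda$ is bounded in $L^1$;
\item[(b)] each $\mathcal C^m$ norm of $\opa_Mf_\lambda$ and of
$\opa_Mg_\lambda$ is rapidly decreasing;
\item[(c)] $\int h\wedge g_\lambda$ is rapidly decreasing for each fixed
$h\in\Ci_{p,q}(M)$;
\item[(d)] $\int f_\lambda\wedge g_\lambda$ converges to a number $c\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\xi\neq0$. By linear algebra we can choose coordinates
$x=(z,t)\in\C^n\times\R^k$, centered at $p_0$, such that at the origin
$\xi=dt_1$ and the $\pa/\pa\ol z_j$ form a basis of $T^{0,1}M$ in which the Levi
form has the matrix $\operatorname{diag}(-I_q,I_{n-q})$. Near $0$, let
$L_1,\ldots,L_n$ be the frame of $T^{0,1}M$ with
$L_\mu\ol z_\nu=\delta_{\mu\nu}$. These fields commute, since their brackets lie
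in $T^{0,1}M$ and annihilate every $\ol z_\nu$.

\medskip
\emph{Approximate $CR$ functions.} For a smooth function $u$, consider the series
\begin{equation}\label{series}
\sum_{\gamma}\frac{(-\ol z)^\gamma}{\gamma!}\,L^\gamma u,
\qquad L^\gamma=L_1^{\gamma_1}\cdots L_n^{\gamma_n}.
\end{equation}
The term of index $\gamma$ is $O(|x|^{|\gamma|})$, so the series determines a
formal power series in $x$. By Borel's lemma, this is the Taylor series of a
smooth function $\hat u$. When $L_j$ is applied to the partial sum over
$|\gamma|\leq N$, the result telescopes to
\[
\sum_{|\gamma|=N}\frac{(-\ol z)^\gamma}{\gamma!}\,L^\gamma L_ju=O(|x|^N).
\]
Hence $\opa_M\hat u$ is flat. Put
$Z=(Z_1,\ldots,Z_{n+k})=(\hat z_1,\ldots,\hat z_n,\hat t_1,\ldots,\hat t_k)$.
Since $L_jz_\nu$ and $L_jt_\nu$ vanish at $0$, we have $Z=(z,t)+O(|x|^2)$.

\medskip
\emph{The phases.} The functions $L_\mu Z_{n+1}$ and $\ol L_\nu\ol Z_{n+1}$ are
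flat, and $\im Z_{n+1}=O(|x|^2)$. So at the origin
\[
\frac1{2i}\,\xi([L_\mu,\ol L_\nu])=\frac1{2i}[L_\mu,\ol L_\nu]Z_{n+1}
=L_\mu\ol L_\nu\im Z_{n+1}
=\frac{\pa^2\im Z_{n+1}}{\pa\ol z_\mu\,\pa z_\nu}.
\]
This identifies the coefficients of the monomials $\ol z_\mu z_\nu$ in
$\im Z_{n+1}$. Every other quadratic monomial in $z,\ol z,t$ is a monomial in
$(z,t)$ or the conjugate of one. As $\im Z_{n+1}$ is real, it follows that
\[
\im Z_{n+1}=|z''|^2-|z'|^2+\im P(z,t)+O(|x|^3)
\]
for a holomorphic quadratic form $P$ on $\C^{n+k}$. Set $W=Z_{n+1}-P(Z)$, so that
$\opa_MW$ is flat and $\im W=|z''|^2-|z'|^2+O(|x|^3)$. Define
\[
\phi=iW-2\sum_{j=1}^q|Z_j|^2-\sum_{j=n+1}^{n+k}Z_j^2,\qquad
\psi=-iW-2\sum_{j=q+1}^n|Z_j|^2-\sum_{j=n+1}^{n+k}Z_j^2 .
\]
Each of $\re\phi$, $\re\psi$ and $\frac12(\phi+\psi)$ equals $-|x|^2+O(|x|^3)$,
and $\pa\psi/\pa t_1=-i$ at $0$. We fix $U$ so small that
\begin{equation}\label{phases}
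\re\phi\leq-\tfrac12|x|^2,\qquad \re\psi\leq-\tfrac12|x|^2,\qquad
\pa\psi/\pa t_1\neq0\qquad\text{on } U.
\end{equation}

\medskip
\emph{The forms.} For $j\leq n+k$, the form
$\omega_j=dZ_j-\sum_\nu(L_\nu Z_j)\,d\ol z_\nu$ vanishes on $T^{0,1}M$ and differs
from $dZ_j$ by a flat form. So it is a $(1,0)$-form, and $\opa_M\omega_j$ is
flat. For $j\leq n$, the $(0,1)$-form $\eta_j=\opa_M\ol Z_j$ is closed. Choose
$\chi\in\Ci_0(U)$ equal to $1$ near $0$, and put
\begin{align*}
\alpha&=\chi\,\omega_1\wedge\ldots\wedge\omega_p\wedge
\eta_1\wedge\ldots\wedge\eta_q,
& f_\lambda&=e^{\lambda\phi}\alpha,\\
\beta&=\chi\,\omega_{p+1}\wedge\ldots\wedge\omega_{n+k}\wedge
\eta_{q+1}\wedge\ldots\wedge\eta_n,
& g_\lambda&=\lambda^{n+k/2}e^{\lambda\psi}\beta,
\end{align*}
where empty products equal $1$. We check the four properties.

\medskip
(a) By \eqref{phases}, the $\mathcal C^m$ norm of $f_\lambda$ is $O(\lambda^m)$,
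and the $L^1$ norm of $g_\lambda$ is at most
$C\lambda^{n+k/2}\int e^{-\lambda|x|^2/2}dx=O(1)$.

(b) Up to a flat form, $\opa_M\phi$ equals $-2\sum_{j\leq q}Z_j\eta_j$, whose
wedge product with $\alpha$ is zero. So $\opa_M\phi\wedge\alpha$ is flat, as is
$\opa_M\alpha$. The derivatives of order at most $m$ of
\[
\opa_Mf_\lambda=e^{\lambda\phi}(\lambda\,\opa_M\phi\wedge\alpha+\opa_M\alpha)
\]
are therefore bounded, for every $N$, by
$C_{m,N}\lambda^{m+1}|x|^{2N}e^{-\lambda|x|^2/2}\leq C'_{m,N}\lambda^{m+1-N}$.
In the same way $\opa_M\psi\wedge\beta$ and $\opa_M\beta$ are flat, which gives
the claim for $g_\lambda$.

(c) We have $\int h\wedge g_\lambda=\lambda^{n+k/2}\int e^{\lambda\psi}a\,dx$,
with $a\in\Ci_0(U)$ independent of $\lambda$. Integration by parts gives
\[
\int e^{\lambda\psi}a\,dx=-\frac1\lambda\int e^{\lambda\psi}\,
\frac{\pa}{\pa t_1}\Big(\frac{a}{\pa\psi/\pa t_1}\Big)\,dx .
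\]
This can be repeated any number of times, and $|e^{\lambda\psi}|\leq1$.

(d) Write $\alpha\wedge\beta=b\,dx$. At the origin the factors of this product
are all the $dz_j$, $dt_j$ and $d\ol z_j$, so $b(0)\neq0$. Substitute
$x=y/\sqrt\lambda$. The new integrand is dominated by $e^{-|y|^2}\sup|b|$, and so
\[
\int f_\lambda\wedge g_\lambda
=\int e^{\lambda(\phi+\psi)(y/\sqrt\lambda)}\,b(y/\sqrt\lambda)\,dy
\longrightarrow b(0)\int_{\R^{2n+k}}e^{-2|y|^2}dy\neq0. \qedhere
\]
\end{proof}

We need two standard facts about Fr\'echet spaces \cite[Chapter 2]{R}.
\begin{itemize}
\item \emph{Open mapping theorem.} A continuous linear surjection $A$ between
Fr\'echet spaces is open. So if $y_\lambda\to0$, the distance from $0$ to
$A^{-1}(y_\lambda)$ tends to $0$, and $y_\lambda=Ax_\lambda$ for some sequence
$x_\lambda\to0$.
\item \emph{Banach-Steinhaus theorem.} A pointwise bounded sequence
$\Lambda_\lambda$ of continuous linear functionals on a Fr\'echet space is
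equicontinuous. So $\Lambda_\lambda(x_\lambda)\to0$ whenever $x_\lambda\to0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{first}]
Passing from $\xi$ to $-\xi$ exchanges $q$ and $n-q$. It is thus enough to assume
$\dim H^{p,q+1}(M)<\infty$ and to prove $\dim H^{p,q}(M)=\infty$.

Let $V$ be a finite dimensional complement of the exact forms in
$\mathcal Z^{p,q+1}(M)$. By (b), $\opa_Mf_\lambda\to0$. Lift this sequence through
the surjection
\[
\Ci_{p,q}(M)\times V\longrightarrow\mathcal Z^{p,q+1}(M),\qquad
(v,w)\longmapsto\opa_Mv+w.
\]
The components in $V$ vanish because $\opa_Mf_\lambda$ is exact. We obtain
$v_\lambda\in\Ci_{p,q}(M)$ with
\begin{equation}\label{correct}
v_\lambda\to0,\qquad f_\lambda-v_\lambda\in\mathcal Z^{p,q}(M).
\end{equation}

Given any $h_1,\ldots,h_\ell\in\mathcal Z^{p,q}(M)$, $\ell\geq0$, we now find a
class outside the span of their classes. By (b) and (c), the positive sequence
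\[
\varepsilon_\lambda=e^{-\sqrt\lambda}+\Vert\opa_Mg_\lambda\Vert_{L^1}
+\sum_{j=1}^\ell\Big|\int h_j\wedge g_\lambda\Big|
\]
is rapidly decreasing. Define continuous linear functionals on
$\mathcal Z^{p,q}(M)$ by
\[
\Lambda_\lambda(h)=\frac1{\varepsilon_\lambda}\int h\wedge g_\lambda .
\]
By (a) and \eqref{correct}, the closed forms
$\varepsilon_\lambda(f_\lambda-v_\lambda)$ tend to $0$, and
$\int v_\lambda\wedge g_\lambda\to0$. But then (d) gives
\[
\Lambda_\lambda\big(\varepsilon_\lambda(f_\lambda-v_\lambda)\big)
=\int f_\lambda\wedge g_\lambda-\int v_\lambda\wedge g_\lambda
\longrightarrow c\neq0 .
\]
By the Banach-Steinhaus theorem, $\Lambda_\lambda(h)$ is unbounded for some
$h\in\mathcal Z^{p,q}(M)$. On the other hand, the choice of
$\varepsilon_\lambda$ makes the sequence $\Lambda_\lambda$ bounded at each $h_j$.
It is also bounded at each exact form, since
$\int\opa_Mu\wedge g_\lambda=\pm\int u\wedge\opa_Mg_\lambda$. Hence the class of
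$h$ is not a linear combination of the classes of $h_1,\ldots,h_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Again we may take $j=q$. The preceding proof did not use compactness or
orientability, and it used the hypothesis on $H^{p,q+1}(M)$ only to obtain
\eqref{correct}. If this group is Hausdorff, the exact $(p,q+1)$-forms are a
Fr\'echet space. The open mapping theorem for $\opa_M$ itself then gives
\eqref{correct}.
\end{proof}

\section{Corollaries and remarks}

Because $g_\lambda$ concentrates at $p_0$ alone, the classes we have found remain
independent on every neighborhood of $p_0$.

\begin{corollary}\label{local}
In the situation of Theorem \ref{second}, suppose that $H^{p,q+1}(M)$ is
Hausdorff. Then the restriction map
$H^{p,q}(M)\to\varinjlim_{\Omega\ni p_0}H^{p,q}(\Omega)$ has infinite
dimensional image.
\end{corollary}

\begin{proof}
Let $h\in\mathcal Z^{p,q}(M)$ be exact near $p_0$. Cutting off a local primitive,
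we write $h=\opa_Mu+r$ on $M$, with $r=0$ near $p_0$. By \eqref{phases},
$\int r\wedge g_\lambda=O(e^{-\delta\lambda})$ for some $\delta>0$. Since
$\varepsilon_\lambda\geq e^{-\sqrt\lambda}$, the sequence $\Lambda_\lambda(h)$ is
bounded. So in the last step of the proof of Theorem \ref{first}, ``exact'' may
be replaced by ``exact near $p_0$''.
\end{proof}

For compact $M$ and $(p,q)=(0,1)$, this image was shown to be nonzero in
\cite[Theorem 3.1]{BH2}. For $q=n$ the hypothesis on $H^{p,q+1}(M)$ holds
automatically.

\medskip
In \cite{BH} and \cite{BHN}, the case $q=0$ is treated separately, by appeal to
a construction of $CR$ functions that goes back to Boutet de Monvel \cite{BdM}.
Here it needs no special argument: the only exact $(p,0)$-form is $0$, and the
proof reads the same. Those papers also obtain the phases from an approximate
embedding, a hypersurface containing its image, and the computations of
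\cite{AFN}. The proof of Lemma \ref{peak} does this directly on $M$, for all $k$.
Beyond calculus, the whole argument quotes only Borel's lemma and the two facts
about Fr\'echet spaces stated above.

\medskip
The ingredients of Lemma \ref{peak} are classical. The phases are those of
\cite{AFN} in a normalized form, and (a), (b), (d) have counterparts in
\cite{BH}, as does the correction \eqref{correct}. The series \eqref{series} is
the usual formal solution of the Cauchy problem for commuting vector fields,
known in algebra as the Dixmier map. Property (c) is the principle of
nonstationary phase. Oscillation plays a similar part in H\"ormander's treatment
of scalar equations solvable up to finite codimension \cite[\S26.4]{H2}. The
simplification consists in combining (c) with the weights $\varepsilon_\lambda$.
This removes the auxiliary points, the linear combinations and the bookkeeping
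of derivative losses.

\section{Examples}

The following elementary family shows that the hypothesis on the Levi form
cannot be omitted, and that a small local change can bring it into force. On the
torus $M=\R^3/(2\pi\Z)^3$, let $T^{0,1}M$ be spanned by
\[
L=\frac{\pa}{\pa x_1}+i\Big(\frac{\pa}{\pa x_2}+a(x)\frac{\pa}{\pa x_3}\Big),
\]
with $a$ smooth and real. This is a $CR$ structure of type $(1,1)$. Its Levi form
is nondegenerate exactly where $\pa a/\pa x_1\neq0$.

First let $a=\sqrt2$. For $m\in\Z^3\setminus\{0\}$, the operator $L$ multiplies
$e^{im\cdot x}$ by $im_1-m_2-\sqrt2\,m_3$. As $\sqrt2$ is a quadratic irrational,
this number has modulus at least $\delta/|m|$ for a fixed $\delta>0$. So the
kernel and cokernel of $L$ on $\Ci(M)$ are one dimensional. The $(1,0)$-forms
have a frame with constant coefficients, and hence
$\dim H^{p,0}(M)=\dim H^{p,1}(M)=\binom2p$.

Now add to $\sqrt2$ any nonzero smooth real function supported in a small ball.
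Then $\pa a/\pa x_1\neq0$ at some point, where one of the two characteristic
directions has $q=1$. Since $H^{p,2}(M)=0$, Theorem \ref{first} shows that
$H^{p,1}(M)$ has become infinite dimensional for $p=0,1,2$.

\end{document}
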